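\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oW}{\overline W}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Surjective endomorphisms of ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ind-varieties of (possibly isotropic) generalized flags on which every surjective endomorphism is an automorphism. The only exceptions are the projective ind-space and the ind-varieties whose flag keeps its combinatorial type after some of its subspaces are forgotten. Hence, outside these exceptions, the group computed by Ignatev and Penkov in terms of Mackey groups is the monoid of all surjective endomorphisms. If all successive quotients of the flag are finite dimensional, every surjective endomorphism is a projection followed by an isomorphism. An example shows that this last statement fails for general flags.
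\end{abstract}

\section*{Introduction}

Once the automorphisms of a homogeneous space are known, one may ask whether the space has any other surjective self-maps. For a flag variety $G/P$ of a simple complex algebraic group, Paranjape and Srinivas \cite{PS} proved that it has none, unless $G/P$ is a projective space. More generally, a surjection from $G/P$ onto a smooth projective variety other than a projective space is an equivariant projection followed by an isomorphism. This is due to Hwang and Mok \cite{HM1} in Picard rank one, and to Lau \cite{La} in general.

Here we study the question for the ind-varieties of generalized flags of \cite{DP}, which are homogeneous under $SL(\infty)$, $SO(\infty)$ or $Sp(\infty)$. After the first examples in \cite{Pe}, their automorphism groups were described by Ignatev and Penkov \cite{IP}. Fresse and Penkov \cite{FP} then decided when two of them are isomorphic. Linear morphisms and embeddings of grassmannians were studied by Penkov and Tikhomirov \cite{PT} and by Penkov and Tsanov \cite{PTs}. In all these works the maps are assumed to be invertible or linear.

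Our main result replaces invertibility by surjectivity, in the exact range where this is possible. There are two evident sources of non-invertible surjective endomorphisms. One can square the coordinates on the projective ind-space. Also, certain infinite flags keep their combinatorial type when some of their subspaces are forgotten. We prove that on every other ind-variety of generalized flags, ordinary or isotropic, a surjective endomorphism is an automorphism. This covers the Sato grassmannian, all flags of finite length apart from the projective ind-space, and all maximal generalized flags.

The result does not follow from the finite-dimensional theorems by passing to the limit. A surjection of ind-varieties need not map any member of an exhaustion onto a smooth variety, and the analogue of Lau's theorem is in fact false. Our proof starts from an arbitrary subvariety mapping onto a finite-dimensional flag variety. Adapting the descent of vector fields from \cite{HM2}, we show that it gives a section over each grassmannian in the flag, except for those of lines and hyperplanes. These sections induce a self-map of the ordered set of subspaces of the flag, and the last part of the argument is an analysis of this self-map.

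The main result, Theorem \ref{main}, is stated in Section \ref{s:statement}. Section \ref{s:examples} contains examples, among them a surjective endomorphism with infinite fibers which contracts no curve. We do not classify endomorphisms of this kind. The proof occupies Sections \ref{s:more}--\ref{s:proof} and treats the ordinary and isotropic cases together. It relies on two lemmas about finite covers, which are proved in the Appendix.

\section{Background and statement of the main theorem}\label{s:statement}

We work over $\C$. Let $I$ be a countably infinite set with a total preorder $\preceq$. We call its equivalence classes \emph{blocks}, and assume that there are at least two. A \emph{lower set} is a subset $c\subset I$ such that $i\preceq j\in c$ implies $i\in c$. A \emph{cut} is a lower set other than $\varnothing$ and $I$.

Let $V$ be the vector space with basis $E=\{e_i\}_{i\in I}$, and let $V_K$ be the span of $\{e_i\}_{i\in K}$ for $K\subset I$. The spaces $V_{\{i\,:\,i\prec j\}}$ and $V_{\{i\,:\,i\preceq j\}}$, for $j\in I$, form a generalized flag $W$. Every generalized flag compatible with $E$ arises in this way. The sizes of the blocks are the dimensions of the successive quotients of $W$.

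In the \emph{ordinary} case we put $G_K=SL(V_K)$ for finite $K$. In the \emph{orthogonal} and \emph{symplectic} cases, together called \emph{isotropic}, $I$ carries an order-reversing involution $i\mapsto-i$ with at most one fixed point, and $V$ carries a symmetric or symplectic form such that $(e_i,e_j)\ne0$ exactly when $j=-i$. We then take $K=-K$ and put $G_K=SO(V_K)$ or $Sp(V_K)$. In all cases
\[
X_K=G_K\cdot W,\qquad X=\varinjlim X_K .
\]
This is the ind-variety $Fl(W,E,V)$, $FlO(W,E,V)$ or $FlS(W,E,V)$ of \cite{IP}; it is connected by definition. In the orthogonal case we assume that $\{i\}$ and $\{-i\}$ are never two adjacent blocks, since merging such blocks does not change $X$. An endomorphism of $X$ is a map which restricts on each $X_N$ to a morphism into some $X_M$. We put $H_2(X,\Q)=\varinjlim H_2(X_N,\Q)$.

The ind-variety $X$ is the projective ind-space $\PP^\infty$ in the ordinary case with two blocks, one of them a singleton, and in the symplectic case with three blocks, the outer ones singletons.

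A \emph{coarsening} of $I$ is a total preorder on the same set which contains $\preceq$, has at least two blocks, and is reversed by the involution if there is one. It defines an ind-variety $X'$ and a \emph{projection} $X\to X'$, which forgets part of the flag. We call $I$ \emph{compressible} if it is isomorphic, as a preordered set (with involution), to a coarsening different from $\preceq$.

\begin{theorem}\label{main}
Let $X$ be an ind-variety of, possibly isotropic, generalized flags other than $\PP^\infty$.
\begin{itemize}
\item[\textup{a)}] Every surjective endomorphism of $X$ is an automorphism if and only if $I$ is not compressible.
\item[\textup{b)}] For any $I$, a surjective endomorphism of $X$ which is injective on $H_2(X,\Q)$ is an automorphism.
\item[\textup{c)}] If all blocks are finite, every surjective endomorphism of $X$ is a projection $X\to X'$ followed by an isomorphism $X'\to X$.
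\item[\textup{d)}] Suppose that there are finitely many blocks. Let $K$ be a finite set containing the finite blocks and at least five elements of each infinite block. Then every endomorphism of $X$ whose image contains $X_K$ is injective.
\end{itemize}
\end{theorem}

To compare this with \cite{IP}, consider the ordinary case. Let $V^W$ be the space of formal sums $\sum a_ie_i$ whose support is finite outside each cut. Let $V^W_*$ be the space of formal sums $\sum b_ie_i^*$ whose support is finite inside each cut. These spaces are paired. Their \emph{Mackey group} consists of the invertible operators on $V^W$ whose duals map $V^W_*$ onto itself, and it contains $GL(E,V)=\bigcup_K GL(V_K)$. Let $St_W$ be the stabilizer in the Mackey group of the chain $W^{\perp\perp}$ in $V^W$. We allow its elements to permute the members of the chain, as the shift $e_i\mapsto e_{i+1}$ does for $I=\Z$. By \cite[Theorem 1.1]{IP}, the group $\mathrm{Aut}\,X$ is
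\begin{equation}\label{eq:group}
P(GL(E,V)\cdot St_W)\qquad\text{or}\qquad P(GL(E,V)\cdot St_W)\rtimes\Z_2 .
\end{equation}
Here $P$ denotes the quotient by scalars, and the second case occurs when $I$ is isomorphic to its opposite. The proof of Theorem \ref{main} does not use this result. Combining the two, we obtain the following.

\begin{corollary}
The group \eqref{eq:group} is the monoid of all surjective endomorphisms of $X=Fl(W,E,V)$ if and only if $X\neq\PP^\infty$ and $I$ is not compressible.
\end{corollary}

\section{Examples}\label{s:examples}

\paragraph{2.1. Compressible and incompressible flags.}
If there are finitely many blocks, or if all blocks have the same finite size, then $I$ is not compressible. So Theorem \ref{main}\,a) applies to all the examples in \cite[Section 2]{IP} except $\PP^\infty$. On the other hand, blocks indexed by $\Z$ with sizes $\dots,1,1,1,2,2,2,\dots$ give a compressible $I$: merge the last two singletons.

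\paragraph{2.2. The Wronskian.}
Let $V=\C[x]$. The formula
\[
(\C p\subset U)\longmapsto\{pq'-p'q : q\in U\}
\]
defines a morphism $Fl(1,3;V)\to\Gr(2,V)$. The flags with $p=1$ already give all planes, so it is surjective. It pulls $\OO(1)$ back to the ample bundle $\OO(1,1)$, so it contracts no curve. Thus Lau's theorem does not extend to ind-varieties.

\paragraph{2.3. A non-injective surjective endomorphism which contracts no curve.}
Take infinite blocks $\dots\prec B_3\prec B_2\prec B_1$ and put $c_n=\bigcup_{m>n}B_m$. A point of $X$ is a chain $W_1\supset W_2\supset\cdots$. Fix $p\in B_2$, and let $X'$ be the ind-variety with cuts $c_2\cup\{p\},c_3,c_4,\dots$. Then $X'\cong X$.

The Pl\"ucker coordinates $\Delta_J$ of $W_1$ are indexed by the sets $J$ with $|J\sm c_1|=|c_1\sm J|<\infty$. Choose inductively finite sets $K_1\subset K_2\subset\cdots$ which contain $p$ and exhaust $I$, elements $j_m\in B_3\sm K_m$, and Pl\"ucker indices $J_m$, such that
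\[
j_m\notin J_m\supset (K_m\cup c_2)\sm\{j_m\},\qquad J_m\triangle c_1\subset K_{m+1},\qquad |(J_m\triangle c_1)\sm K_m|\ge3 .
\]
The \emph{level} of $J$ is the least $m$ with $J\triangle c_1\subset K_m$. Put $v(J_m)=j_m$. For each other $J$, of level $m$, choose $v(J)\in B_1\sm K_m$, all these elements being distinct. Let
\[
\ell(W_1)=\sum_J\Delta_J(W_1)\,e_{v(J)} .
\]

We claim that $\ell(W_1)\notin W_1$. Let $m$ be the highest level of a nonzero coordinate of $W_1$. If $\Delta_J(W_1)\neq0$ for some $J\ne J_{m-1}$ of level $m$, then $e^*_{v(J)}$ vanishes on $W_1$ but not on $\ell(W_1)$. Otherwise no index differing from $J_{m-1}$ by a single exchange has a nonzero coordinate. Then $W_1=V_{J_{m-1}}$, which does not contain $e_{j_{m-1}}$. This proves the claim, and we obtain a morphism
\[
f\colon X\to X',\qquad (W_1,W_2,W_3,\dots)\longmapsto(W_2\oplus\C\ell(W_1),\,W_3,\,W_4,\dots).
\]
A point $(S_1,S_2,\dots)$ of $X'_{K_m}$ is the image of $(V_{J_m},\,S_1\cap V_{J_m},\,S_2,\dots)$. Hence $f$ is surjective, with infinite fibers. The first determinant bundle of $X'$ pulls back to the product of the first two determinant bundles of $X$, so $f$ contracts no curve. In particular, $f$ is not a projection followed by an isomorphism.

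\section{Further background}\label{s:more}

In the ordinary case a \emph{node} is a cut. In the isotropic cases a node is a cut $c$ with $c\cap-c=\varnothing$, and its \emph{corank} is $\cork c=|I\sm(c\cup-c)|$. We make one exception: an orthogonal cut $c$ with $I\sm(c\cup-c)=\{i,-i\}$, $i\neq-i$, is replaced by the two nodes $c\cup\{i\}$ and $c\cup\{-i\}$. Orthogonal nodes of corank $0$ or $1$ are \emph{spinor} nodes. A node or cut $c$ is \emph{thin} if $|c|=1$ or $|I\sm c|=1$, and \emph{thick} otherwise.

For $x=gW$ and a node $c$, put $W_c(x)=gV_c$. This maps $X$ onto an ind-grassmannian $\Gr_c=\varinjlim\Gr_{c,K}$. We say that $c$ \emph{moves} on a subvariety of $X$ if $W_c$ is not constant on it. Consider the sets $c$, $I\sm c$ and, in the isotropic cases, $I\sm(c\cup-c)$. We call $K$ \emph{large for $c$} if it contains those which are finite and has at least five elements in each of the others. Then $\Gr_{c,K}$ has Picard group $\Z$, and the ample generators define a line bundle $\OO_c(1)$ on $X$.

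A line bundle on $X$ which is nef on every $X_N$ is given by a dominant weight, that is, by a function $I\to\frac12\Z$ (up to a constant in the ordinary case). Decomposing this function according to its jumps expresses the bundle uniquely as $\bigotimes_{e\in\Sigma}\OO_e(m_e)$ with $m_e>0$. Here $\Sigma$ is a set of nodes, only finitely many of which move on any given $X_N$.

From now on $f$ is an endomorphism of $X$. We put $S_c(x)=W_c(f(x))$ and write
\[
f^*\OO_c(1)=\bigotimes_{e\in\Sigma(c)}\OO_e(m_e).
\]
On an irreducible projective subvariety, $S_c$ is constant if and only if no node of $\Sigma(c)$ moves. In particular, $S_c(x)$ depends only on the spaces $W_e(x)$ with $e\in\Sigma(c)$.

\begin{lemma}\label{baire}
If $X_K\subset f(X)$, then $X_K=f(Z)$ for an irreducible closed subvariety $Z$ of some $X_N$. A bijective morphism between ind-varieties of generalized flags is an isomorphism.
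\end{lemma}

\begin{proof}
The variety $X_K$ is the union of the countably many closed subsets $f(X_N)\cap X_K$. Since $\C$ is uncountable, it equals one of them. Take for $Z$ a suitable component of $f^{-1}(X_K)\cap X_N$. The same argument applies to a morphism between two such ind-varieties. If the morphism is bijective, then $Z\to X_K$ is an isomorphism by Zariski's main theorem, so the inverse map is a morphism.
\end{proof}

We use three conventions.
\begin{itemize}
\item When working on $X_N$, with $f(X_N)\subset X_M$, we identify $W_e$ with $W_e\cap V_N$ and $S_c$ with $S_c\cap V_M$. The finite sets $N$ and $M$ may always be enlarged.
\item In the ordinary case, taking annihilators identifies $X$ with the ind-variety of the opposite preorder. Reversing the order turns a statement into its \emph{mirror} statement. In Proposition \ref{local}, Lemma \ref{two} and Proposition \ref{theta} we may also reverse the order on the source alone, since their proofs do not use that source and target coincide.
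\item For a finite $J\subset I$, contained in an isotropic cut in the isotropic cases, we put $X(J)=SL(V_J)\cdot W$. For $i\prec j$, the variety $X(\{i,j\})$ is a projective line on which exactly the nodes containing $i$ but not $j$ move.
\end{itemize}

Finally, we recall the variety $\CC_x\subset\PP(T_xF)$ of tangent directions to lines through a point $x=[\oW]$ of a grassmannian $F$ of subspaces of a finite-dimensional space $U$; see \cite{LM}.
\begin{itemize}
\item If $F$ is ordinary, then $\CC_x=\PP(\oW^*)\times\PP(U/\oW)$.
\item If $F$ is orthogonal and $\dim\oW^\perp/\oW\ge3$, then $\CC_x=\PP(\oW^*)\times Q$, where $Q$ is the quadric in $\PP(\oW^\perp/\oW)$.
\item If $F$ is symplectic, then $\CC_x=\{(\lambda,u)\in\PP(\oW^*)\times\PP(U/\oW):(u,\cdot)|_{\oW}\in\C\lambda\}$, a projective bundle over $\PP(\oW^*)$.
\item If $F$ is a spinor variety and $\dim U$ is even, then $\CC_x=\Gr(2,\oW^*)$ in its Pl\"ucker embedding.
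\end{itemize}
In the first three cases the hyperplane class of $\CC_x$ is $H_1+H_2$, where $H_1$ and $H_2$ come from $\PP(\oW^*)$ and $\PP(U/\oW)$.

\section{The map to a single ind-grassmannian}

The next proposition shows that $S_c$ depends linearly on one member of the flag. Steps 2 and 3 of its proof are a version in families of part of the classification of linear morphisms in \cite[Theorem 1]{PT}; see also \cite{PTs}. In formula \eqref{eq:standard} and its proof, for a node of corank one we pass from $V$ to $V\oplus\C$. This identifies the maximal isotropic subspaces of $V_N$ with one family of maximal isotropic subspaces of $V_N\oplus\C$.

\begin{proposition}\label{local}
Let $c$ be a thick node, let $K$ be large for $c$, and let $Z$ be an irreducible projective subvariety with $f(Z)=X_K$.

\textup{a)} Exactly one node $c'\in\Sigma(c)$ moves on $Z$. It is thick, and on $Z$ the spaces $W_{c'}$ and $S_c$ determine each other. In the isotropic cases $c'$ contains all nodes of $\Sigma(c)$, and it is a spinor node if and only if $c$ is.

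\textup{b)} Let $a\subsetneq c'\subsetneq b$ be the neighbours of $c'$ in $\Sigma(c)\cup\{\varnothing,I\}$. Put $\oW=W_{c'}/W_a$. Put $U=W_b/W_a$ in the ordinary case and $U=W_a^\perp/W_a$ otherwise. For large $N$, let $P$ be the image of $X_N$ in $\prod_{e\in\Sigma(c)}\Gr_e$, and let $P\to T$ be the projection forgetting $W_{c'}$. Then there are a subbundle $A\subset V_M\otimes\OO_T$, a line bundle $L$ on $T$, and a map $\varphi\colon U\otimes L\to V_M/A$, injective on each $\oW$, such that
\begin{equation}\label{eq:standard}
S_c/A=\varphi(\oW\otimes L)\quad\text{on }P .
\end{equation}
In the ordinary case it may be necessary first to replace $U$ by $U^*$ and $\oW$ by its annihilator. We then call $c$ \emph{dual}, and otherwise \emph{direct}. Over the point of $T$ given by $Z$, the map $\varphi$ is injective.

\textup{c)} If $c$ is direct and not a spinor node, then $|c\cap K|\le|c'\sm a|\le|c|$. In the ordinary case the mirror inequalities hold, and in the isotropic cases $|K\sm(c\cup-c)|\le\cork c'\le\cork c$.
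\end{proposition}

\begin{proof}
\emph{Step 1. A section.} The map $h\colon P\to\Gr_{c,M}$ given by $S_c$ is finite. By Lemma \ref{section} it maps the image of $Z$ isomorphically onto $Y=\Gr_{c,K}$. Let $\sigma\colon Y\to P$ be the inverse. On a line of $Y$ we have $1=\sum m_e\deg\sigma^*\OO_e(1)$. Since $\mathrm{Pic}\,Y=\Z$, exactly one node $c'\in\Sigma(c)$ moves on $Z$, and $m_{c'}=1$. Thus $\sigma(Y)$ lies in a fiber $F$ of $P\to T$.

The fibers of $P\to T$ are ordinary grassmannians, unless we are in an isotropic case and $c'$ contains all nodes of $\Sigma(c)$. The lines of the fibers are mapped isomorphically onto lines by $h$, and $\sigma$ also maps lines to lines. For $x\in P$ let $\CC_x$ refer to the fiber through $x$. For $x=\sigma(y)$ it contains a copy of the variety $\CC_y$ of $Y$.

\emph{Step 2. The differential, when $c$ is not a spinor node.} Tangent vectors to lines of $\Gr_{c,M}$ are tensors of rank one. So $dh$ gives morphisms
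\[
\alpha\colon\CC_x\to\PP(S_c^*),\qquad\beta\colon\CC_x\to\PP(V_M/S_c).
\]
The pullbacks $L_1,L_2$ of the two hyperplane classes are nef, and their sum is the hyperplane class of $\CC_x$. Take $x=\sigma(y)$. Both classes are nonzero on $\CC_y$. Therefore
\begin{equation}\label{eq:notP}
F\text{ is not a projective space, a spinor variety, or a quadric of dimension}\ge5 .
\end{equation}
We claim that $F$ is of the same kind as $Y$ and that $L_1=H_1$, possibly after dualizing in the ordinary case.

If $F$ is ordinary or symplectic, then $\{L_1,L_2\}=\{H_1,H_2\}$. Indeed, either $H_1,H_2$ form a basis of $\mathrm{Pic}\,\CC_x$ and span the nef cone, or $F$ is Lagrangian and $H_1=H_2$ is a generator. This settles the ordinary case.

In the symplectic case the map $u\mapsto(u,\cdot)|_{S_c}$ gives a section of $L_2-L_1$, which is not identically zero on $\CC_y$. For ordinary $F$ neither of the classes $\pm(H_1-H_2)$ is effective. For symplectic non-Lagrangian $F$, the class $H_1-H_2$ is negative on the fibers over $\PP(\oW^*)$, so it is not effective. The claim follows.

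In the orthogonal case $\beta(\CC_x)$ consists of isotropic lines in $S_c^\perp/S_c$. It contains the smooth quadric $Q_y=\beta(\CC_y)$, which has positive dimension. Hence no linear space inside $\beta(\CC_x)$ contains $Q_y$. In particular, $L_2$ is not the ample generator of a single projective space factor of $\CC_x$. So $F$ is orthogonal, and either $L_1=H_1$, or $\dim Q\le2$ and $L_1$ is the class of a point on a factor $\PP^1$ of $Q$. In the second case $\alpha(\CC_x)$ is a line, so $|c|=2$ and $\dim Q_y\ge3$. A copy of $Q_y$ in $\CC_y$ then lies in a fiber $\PP(\oW^*)$ of $\CC_x\to Q$. Since $\beta$ is linear on this fiber, we have a contradiction. This proves the claim.

\emph{Step 3. The linear map, when $c$ is not a spinor node.} By continuity $L_1=H_1$ on $\CC_x$ for every $x\in P$. So $\alpha$ factors through linear embeddings $\PP(\oW^*)\to\PP(S_c^*)$. Together they give a surjection $S_c\to\oW\otimes L$, where $L$ is a line bundle on $P$. Let $A$ be its kernel.

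For a line $\ell$ in a fiber, let $\oW_\ell$ and $S_\ell$ be the intersections of the spaces $\oW$ and $S_c$ along $\ell$. By the definition of $\alpha$, the surjection induces an isomorphism $S_c/S_\ell\cong(\oW/\oW_\ell)\otimes L$ on $\ell$. The bundles $S_c$ and $\oW$ have the same degree on $\ell$, so $L$ and $A$ have degree zero. Hence $L$ is trivial on the fibers, and the subspace $A\subset V_M$ is constant on them. Both descend to $T$. Since $H^0(F,\oW^*)=U^*$, the inclusion $\oW\otimes L\subset V_M/A$ extends to a map $\varphi$ satisfying \eqref{eq:standard}.

In the ordinary case every vector of $U$ lies in some $\oW$, so $\varphi$ is injective. In the isotropic cases $\varphi$ takes values in $A^\perp/A$. The pulled-back form vanishes on every $\oW$, so it is a multiple of the form on $U$. Over the point given by $Z$, the preimage of $\varphi(U)$ in $V_M$ contains $V_K$, so the multiple is nonzero. There $\varphi$ is a similitude, and in particular injective.

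The spaces $S_c(z)$, $z\in Z$, intersect in $V_{(c\cap M)\sm K}$. This space contains $A$, which gives the first inequalities of c). In the isotropic cases $\varphi$ embeds $\oW^\perp/\oW$ in $S_c^\perp/S_c$, and the image contains that of $S_c^\perp\cap V_K$. This gives the bounds on the corank. It also follows that $c'$ is thick.

\emph{Step 4. Spinor nodes.} Now $dh$ maps $\CC_x$ to $\Gr(2,S_c^*)$, preserving hyperplane classes, and $\CC_y\cong\Gr(2,m)$ with $m\ge5$. Suppose that $F$ is not a spinor variety. The lines of $\CC_y$ have degree one, so $\CC_y$ lies in a fiber of one of the two projections of $\CC_x$. This fiber is a projective space or a quadric of dimension at least six. It maps to $\Gr(2,S_c^*)$ with degree one and with a section over $\Gr(2,m)$. The argument for \eqref{eq:notP} excludes this.

So $F$ is a spinor variety. Apply the ordinary case of Steps 2 and 3 to the family of maps $\Gr(2,\oW^*)\to\Gr(2,S_c^*)$. Since $\dim\oW\ge5$, they are induced by an embedding of bundles $\oW^*\otimes L^{-1}\to S_c^*$. We again have a surjection $S_c\to\oW\otimes L$, and Step 3 constructs $\varphi$ as before.
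\end{proof}

Over the point given by $Z$, let $R_c(H)$ be the preimage of $\varphi(H/W_a)$ in $V_M$, for any subspace $H/W_a$ of $U$. For direct $c$, the map $R_c$ preserves sums, intersections and differences of dimensions. We have $S_c(x)=R_c(W_{c'}(x))$ whenever $x$ agrees with $Z$ at the nodes of $\Sigma(c)\sm\{c'\}$. For dual $c$ we use the annihilator of $H/W_a$, and sums and intersections are interchanged.

\section{The induced map of nodes}

Let $c\ne d$ be thick nodes. Suppose that $K$ is large for both, $c\cap K\ne d\cap K$, and $f(Z)=X_K$. Since $S_c$ and $S_d$ do not determine each other on $Z$, we have $c'\ne d'$. As both nodes move on $Z$, we get $c'\notin\Sigma(d)$ and $d'\notin\Sigma(c)$.

\begin{lemma}\label{two}
Assume in addition that $c\subset d$.
\begin{itemize}
\item[\textup{1)}] For $z_1,z_2\in Z$, the spaces $W_{c'}(z_1)$ and $W_{d'}(z_2)$ are nested if and only if $S_c(z_1)\subset S_d(z_2)$. Consequently, every node between $c'$ and $d'$ moves on $Z$.
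\item[\textup{2)}] Either $c'\subset d'$ and both $c,d$ are direct, or $c'\supset d'$ and both are dual.
\item[\textup{3)}] If $d$ is not a spinor node, then $|(d\sm c)\cap K|\le|c'\triangle d'|\le|d\sm c|$.
\item[\textup{4)}] In the ordinary case, if $d\sm c\subset K$, then $\Sigma(c)\sm\{c'\}\subset\Sigma(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Sigma=\Sigma(c)\cup\Sigma(d)$. By Proposition \ref{local}\,a) this is a chain.

1) Suppose that the two spaces are nested. Together with the constant spaces $W_e(Z)$, for $e\in\Sigma\sm\{c',d'\}$, they extend to a point $x\in X_N$. Then $S_c(z_1)=S_c(x)\subset S_d(x)=S_d(z_2)$. Conversely, if $S_c(z_1)\subset S_d(z_2)$, this pair occurs at one point $z\in Z$. Then $W_{c'}(z_1)=W_{c'}(z)$ and $W_{d'}(z_2)=W_{d'}(z)$. A node between $c'$ and $d'$ which does not move would make all pairs nested, which is impossible.

2) Fix $z_2$. The spaces $S_c(z_1)$ contained in $S_d(z_2)$ form a proper subfamily of $\Gr_{c,K}$, with the same intersection as the whole family. If $c$ is direct, the corresponding spaces $W_{c'}(z_1)$ have the same intersection as all the $W_{c'}(z)$. So they cannot be singled out by containing a fixed subspace, and 1) gives $c'\subset d'$. If $c$ is dual, the same argument with sums gives $c'\supset d'$. In the ordinary case the mirror argument applies to $d$.

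For 3) and 4) we may assume that $c'\subset d'$. By 1), the nodes $c'$ and $d'$ are consecutive in $\Sigma$. Fix $z\in Z$.

3) Vary $W_{c'}$, keeping the other spaces $W_e(z)$, $e\in\Sigma$, fixed. The spaces obtained span $W_{d'}(z)$, so $R_c(W_{d'}(z))\subset S_d(z)$. This holds for every large $N$ and gives the upper bound. The spaces $S_c(z_1)\subset S_d(z)$ span a space of dimension $\dim S_c+|(d\sm c)\cap K|$, and the corresponding $W_{c'}(z_1)$ lie in $W_{d'}(z)$. This gives the lower bound.

4) Suppose that $e\in\Sigma(c)\sm\Sigma(d)$ and $e\ne c'$. Let $x$ agree with $z$ on $\Sigma\sm\{e\}$. Vary $W_{d'}(x)$, keeping the other nodes of $\Sigma$ fixed. This does not change $S_c(x)$, and the spaces obtained intersect in $W_{c'}(z)$. Hence $S_c(x)\subset R_d(W_{c'}(z))$. By 3) these two spaces have the same dimension. So $S_c(x)$ is independent of $W_e(x)$, contrary to $e\in\Sigma(c)$.
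\end{proof}

For the rest of this section $f$ is surjective. Choose finite sets $K_1\subset K_2\subset\cdots$ exhausting $I$, and irreducible projective $Z_n$ with $f(Z_n)=X_{K_n}$. For a thick node $c$ and large $n$, Proposition \ref{local} gives a node $c'_n$.

Call $I$ \emph{exceptional} if we are in the ordinary case, there are infinitely many blocks, and any two thick cuts differ by an infinite set.

\begin{lemma}\label{stable}
If $I$ is exceptional, it is compressible. Otherwise, after passing to a subsequence, for each thick node $c$ the node $c'_n$ is independent of $n$ for large $n$, and so is the alternative between direct and dual.
\end{lemma}

\begin{proof}
Let $I$ be exceptional. Its finite blocks form a finite initial segment and a finite terminal segment. The remaining blocks form an infinite ordered set $\Lambda$. It suffices to find a non-injective monotone surjection $\Lambda\to\Lambda$.

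Call two elements of $\Lambda$ equivalent if only finitely many elements lie between them. If some class is infinite, merge two adjacent elements of it. Otherwise the quotient $\overline\Lambda$ is infinite and densely ordered, and it has a least or greatest element exactly when $\Lambda$ does. Replace each element of $\Lambda$ by a copy of $\Q$, using $\Q_{\ge0}$ for a least element and $\Q_{\le0}$ for a greatest one. By Cantor's theorem the result is isomorphic to $\overline\Lambda$. This gives the required map $\Lambda\to\overline\Lambda\to\Lambda$.

Now let $I$ be non-exceptional. In the isotropic cases $c'_n$ is the largest node of $\Sigma(c)$. If there are finitely many blocks, the claim is clear. In the remaining case choose thick cuts $c\subsetneq d$ with $d\sm c$ finite. By Lemma \ref{two}\,4), for large $n$ the cut $c'_n$ is the unique element $c'$ of $\Sigma(c)\sm\Sigma(d)$. Pass to a subsequence on which $c$ is always direct or always dual. For any other thick cut $e$ and large $n$, parts 1) and 2) of Lemma \ref{two} show that $e$ is of the same kind as $c$, and that $e'_n$ is the element of $\Sigma(e)$ nearest to $c'$ on a prescribed side.
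\end{proof}

Assume that $I$ is not exceptional, and denote the stable value of $c'_n$ by $\theta(c)$. Then $\theta$ is an injective self-map of the set of thick nodes, which preserves or reverses inclusions. In the isotropic cases it preserves inclusions and coranks, and we extend it to all thick cuts: we let it fix an orthogonal cut of corank two, and put $\theta(I\sm-c)=I\sm-\theta(c)$. Call a cut \emph{middle} if it is neither finite nor cofinite.

\begin{proposition}\label{theta}
Suppose that all thick nodes are direct. Then the following statements and their mirror statements hold.
\begin{itemize}
\item[\textup{i)}] We have $|\theta(d)\sm\theta(c)|=|d\sm c|$ for thick cuts $c\subset d$, and $\theta$ takes middle cuts to middle cuts.
\item[\textup{ii)}] If a thick cut $c$ is the union of the thick cuts $d\subsetneq c$, then $\theta(c)$ is the union of the $\theta(d)$.
\item[\textup{iii)}] If the middle cuts have finite intersection, then so do their images.
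\item[\textup{iv)}] If there are infinitely many finite cuts, then $|\theta(d)|=|d|$ for every finite thick cut $d$.
\end{itemize}
\end{proposition}

\begin{proof}
i) This follows from Proposition \ref{local}\,c) and Lemma \ref{two}\,3) as $n\to\infty$. In the isotropic cases the differences not covered by that lemma are determined by symmetry and by coranks.

ii) Suppose that $i\in\theta(c)$ lies in no $\theta(d)$. Choose thick cuts $d_0\subsetneq d_1\subsetneq c$ and $j\in\theta(d_1)\sm\theta(d_0)$, and let $C=X(\{j,i\})$. For $d_1\subset d\subsetneq c$ the node $\theta(d)$ moves on $C$, so $S_d$ is not constant on $C$. We have $f(C)\subset X_M$ for some $M$, and $d\cap M=c\cap M$ for $d$ close to $c$. So $S_c$ is not constant on $C$, and some $e\in\Sigma(c)$ contains $j$ but not $i$. Then $\theta(d_0)\subset e\subsetneq\theta(c)$. By Lemma \ref{two}\,1), $e$ moves on $Z_n$ for large $n$, a contradiction.

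Intersections are treated in the same way. In the isotropic cases it suffices by symmetry to consider isotropic cuts. If $c$ is an orthogonal cut of corank two, then $S_c$ is the intersection of the spaces attached to the two spinor nodes, and we apply the argument to one which is not constant on $C$.

iii) Let $c_0$ be the intersection of the middle cuts, and put $k=|c_0|$. Suppose that a set $J$ of $k+1$ elements lies in $\theta(d)$ for every middle cut $d$. Choose middle non-spinor nodes $d_1\subsetneq d_0$ and $q\in\theta(d_0)\sm\theta(d_1)$. Put $X_0=X(J\cup\{q\})$. Choose $M_0$ with $f(X_0)\subset X_{M_0}$, and a middle cut $d\subset d_1$ with $d\cap M_0\subset c_0$. On $X_0$ the bundle $S_d$ is then the sum of a trivial bundle and a bundle of rank at most $k$.

Apply Proposition \ref{local}\,b) to $d$. On a curve in $X_0$ we have
\[
\deg S_d=\deg A+\deg\oW+\rk\oW\cdot\deg L,\qquad\deg A\le0 .
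\]
As $N$ grows, $\deg S_d$ and $\deg\oW$ stay fixed, while $\rk\oW\to\infty$ by Proposition \ref{local}\,c). So for large $N$ we have $\deg L\ge0$ on the finitely many Schubert curves of $X_0$. Thus $L$ is globally generated on $X_0$.

The fixed space $H=V_{\theta(d)\cup\{q\}}\cap V_N$ contains $W_{\theta(d)}(x)$ as a hyperplane for each $x\in X_0$. These hyperplanes give a fibration $X_0\to\PP^{k+1}$. Let $\eta$ be the pullback of the hyperplane class. We have $H/W_a\subset U$: in the ordinary case $b\supset\theta(d_0)$ by Lemma \ref{two}\,1), and in the isotropic cases $H$ is isotropic. Each vector of $H/W_a$ lies in some $\oW$ of the same fiber, so $\varphi$ is injective on $H/W_a$. The preimage of $\varphi(H/W_a\otimes L)$ is therefore a subbundle $D\subset V_M\otimes\OO_{X_0}$, with $D/S_d\cong(H/W_{\theta(d)})\otimes L$.

Let $s$ be the largest integer for which the Chern class $\mathrm c_s(S_d^*)$ is nonzero. Then $0\le s\le k$, and
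\[
\mathrm c_{s+1}(D^*)+\mathrm c_1(L)\,\mathrm c_s(S_d^*)+\eta\,\mathrm c_s(S_d^*)=0 .
\]
All three terms are effective, because $D^*$, $S_d^*$, $L$ and $\eta$ are globally generated. The last term is nonzero, since a subvariety of codimension at most $k$ cannot lie in a fiber of $X_0\to\PP^{k+1}$. This is a contradiction.

iv) For a finite thick cut $d$, Proposition \ref{local} gives $|\theta(d)\sm a|=|d|$ and $A=0$. By i), the lower set $a$ is the same for all such $d$. Suppose that $i\in a$, and choose $j\notin a$ lying in all these $\theta(d)$. On $C=X(\{i,j\})$ we have $\oW\cong\OO(1)\oplus\OO^{|d|-1}$. Since $S_d\cong\oW\otimes L$ is a subbundle of a trivial bundle, we get $\deg L\le-1$ and $\deg S_d\le1-|d|$. But $f(C)$ lies in some $X_M$, so $\deg S_d$ takes only finitely many values. Hence $a=\varnothing$.
\end{proof}

If the thick nodes are dual, the proposition applies to the map $c\mapsto I\sm\theta(c)$, with the opposite order on the source. Properties i)--iv) and their mirror statements then pass to the order-preserving map $\theta\circ\theta$.

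\begin{lemma}\label{comb}
Let $I$ be non-exceptional.

\textup{a)} If $I$ is not compressible, then $\theta$ permutes the thick nodes.

\textup{b)} If all blocks are finite, then each thick node is the image of a thick node or lies between two such images.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta\circ\theta$ if necessary, we may assume that $\theta$ preserves order and satisfies i)--iv). Define a map $\tau$ on all lower sets by $\tau=\theta$ on middle cuts and $\tau=\mathrm{id}$ on finite and cofinite lower sets. It preserves inclusions and the sizes of differences.

We check that $\tau$ commutes with unions. Let $c$ be the union of a nonempty family with no largest member. We may assume that all members are finite or that all are middle. In the first case $\tau(c)=c$, by definition or by ii) and iv). In the second case ii) applies if $c$ is middle. If $c$ is cofinite, it is the union of all middle cuts. The union of their images is contained in $c$ and is cofinite by the mirror of iii). So it contains every middle cut and equals $c$. In the same way $\tau$ commutes with intersections.

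For a block $B=d\sm c$, where $c\subset d$ are consecutive lower sets, put $\tau(B)=\tau(d)\sm\tau(c)$. These sets are disjoint, and $|\tau(B)|=|B|$. They cover $I$: for $i\in I$, the largest $c$ with $i\notin\tau(c)$ and the smallest $d$ with $i\in\tau(d)$ exist and are consecutive. So they are the blocks of a coarsening isomorphic to $I$. In the isotropic cases $\tau(-B)=-\tau(B)$, and the isomorphism can be chosen to commute with the involution.

a) This coarsening must be the original preorder. Hence $\tau$ is bijective, and $\theta$ permutes the middle cuts. Being injective, $\theta$ maps the set of the other thick cuts into itself. By iv) and its mirror it fixes all but finitely many of them, so it permutes them too. It also permutes the spinor nodes.

b) We show that every thick cut contains a value of $\theta$; the mirror statement is proved likewise. If there are infinitely many finite cuts, this follows from iv). Otherwise let $c_0$ be the largest finite lower set. As the blocks are finite, $c_0$ is the intersection of the cuts $d\supsetneq c_0$. Those close to $c_0$ are middle or belong to an infinite family of cofinite cuts, so $\theta(d)=\tau(d)$ for them. Hence $\bigcap\theta(d)=c_0$. If $c_0$ is not a thick cut, we are done. If it is, then $\theta$ fixes $c_0$ by the mirror of ii), and fixes the smaller thick cuts by i). Finally, in the isotropic cases the maximal nodes have finite corank, so $\theta$ permutes them.
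\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

In the next lemma, either $f$ is surjective and $(K_n,Z_n)$ is as above, or there are finitely many blocks and $(K_n,Z_n)=(K,Z)$ is constant, with $K$ as in Theorem \ref{main}\,d) and $f(Z)=X_K$.

\begin{lemma}\label{finish}
Assume that for each thick node $c$ we have $c'_n=\theta(c)$ for large $n$, and that each thick node is one of the $\theta(c)$ or lies between two of them. Then $\theta$ extends by a permutation of the thin nodes so that $\Sigma(c)=\{\theta(c)\}$ for all nodes $c$. If there is a thick node, then for every node $c$ the spaces $S_c$ and $W_{\theta(c)}$ determine each other on $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{two}\,1), each thick node moves on $Z_n$ for large $n$. Let $t$ be a thin node, and let $Z'\subset Z_n$ be an irreducible subvariety mapping onto a fiber of $X_{K_n}\to\Gr_t$. For thick $c$ and large $n$, the space $S_c$ is not constant on $Z'$. For thick $c\subsetneq d$, the inclusion $S_c(z_1)\subset S_d(z_2)$ fails for some $z_1,z_2\in Z'$. By the same lemma, each thick node moves on $Z'$ for large $n$. Since $S_t$ is constant on $Z'$, the nonempty set $\Sigma(t)$ consists of thin nodes.

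If there is a second thin node $t^*$, then $S_{t^*}$ is not constant on $Z'$. So $\Sigma(t^*)\not\subset\Sigma(t)$, and likewise $\Sigma(t)\not\subset\Sigma(t^*)$. In all cases $\Sigma(t)=\{\theta(t)\}$ for a permutation $\theta$ of the thin nodes. Hence the thin nodes also move on $Z_n$, and Proposition \ref{local}\,a) gives $\Sigma(c)=\{\theta(c)\}$ for thick $c$.

For thick $c$ the base $T$ in Proposition \ref{local} is now a point. So $\varphi$ is injective, and $S_c$ determines $W_{\theta(c)}$.

Let $t$ be thin and $c$ thick. Reversing orders if necessary, assume that $|t|=1$ and that $c$ is direct. On $X_N$, the line $S_t(x)$ lies in $R_c(H)$ for every $H\in\Gr_{\theta(c),N}$ incident to $W_{\theta(t)}(x)$. On $Z_n$ we have $S_t\subset V_{K_n}$, while $A\cap V_{K_n}=0$. If $\theta(t)\supset\theta(c)$, the spaces $R_c(H)$ intersect in $A$, which is impossible. So $|\theta(t)|=1$, and they intersect in $R_c(W_{\theta(t)}(x))$. We obtain a map of line bundles
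\[
S_t\longrightarrow R_c(W_{\theta(t)})/A\cong W_{\theta(t)}
\]
on $\Gr_{\theta(t),N}$. It has no zero on the image of $Z_n$, which has positive dimension. Since the Picard group is $\Z$, it has no zero at all. Thus $S_t$ determines $W_{\theta(t)}$.
\end{proof}

Apart from $\PP^\infty$, two ind-varieties have no thick node: the ind-quadric, and the ind-variety of pairs consisting of a line and a hyperplane containing it.

\begin{lemma}\label{nothick}
Theorem \textup{\ref{main}\,d)} holds for these two ind-varieties.
\end{lemma}

\begin{proof}
Write points as pairs $(l\subset H)$, with $H=l^\perp$ for the quadric. Choose $Z\subset X_N$ with $f(Z)=X_K$. By Lemma \ref{finish}, after composing with a duality which preserves $X_K$, we may assume that $\Sigma(t)=\{t\}$ for each node $t$. In particular $Z\to X_K$ is finite.

The trace form identifies $T^*X_N$ with a subbundle of the trivial bundle with fiber $\mathrm{Lie}\,G_N$. Its fiber at $(l,H)$ consists of the $\omega$ with
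\[
\omega(V_N)\subset H,\qquad\omega(H)\subset l,\qquad\omega(l)=0 .
\]
Such an $\omega$ has rank at most two. In rank two, $l\subset\im\omega$ and $H=\omega^{-1}(l)$. In rank one, $l=\im\omega$ or $H=\ker\omega$.

Let $y\in X_K$ be general, and let $\omega\in T^*_yX_K$ have rank two and square zero. The pairs $(l,\omega^{-1}(l))$ with $l\subset\im\omega$ form a curve $C\subset X_K$ through $y$. Distinct points of $C$ differ in both coordinates, so their stabilizers generate $G_K$. By Lemma \ref{connected}, the set $D=Z\cap f^{-1}(C)$ is connected.

The operator $\omega$ defines a section of $T^*X_M$ along $C$. Its pullback under $f$ is a map $D\to\mathrm{Lie}\,G_N$, hence a constant $\omega'$. This constant is nonzero, because $Z\to X_K$ is \'etale over $y$. Both coordinates vary on a component of $D$ dominating $C$, so $\omega'$ has rank two. Thus the first coordinate maps $D$ bijectively onto the line $\PP(\im\omega')$, which $f$ maps onto $\PP(\im\omega)$. If $Z$ had two points over $y$, they would determine the first line independently of $\omega$. But the second line depends on $\omega$. Hence $Z\to X_K$ is finite and birational, and therefore an isomorphism.

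Since $\OO_t(1)$ is not a proper power on $X_K$, we get $f^*\OO_t(1)=\OO_t(1)$. So each coordinate of $f$ on $X_N$ is given by a linear map. In the ordinary case these maps have no kernel, as they define morphisms of projective spaces. For the quadric the linear map multiplies the form by a scalar. The scalar is nonzero because the image contains $V_K$. In both cases $f$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{nothick} and \ref{baire}, we may assume that there is a thick node.

d) The map $c\mapsto c'$ is injective on the finite set of thick nodes, hence bijective. By Lemma \ref{finish}, $f(x)$ determines every $W_e(x)$. So $f$ is injective.

a) If $I$ is compressible, compose the corresponding projection $X\to X'$ with an isomorphism $X'\to X$. The result is surjective. Some $i\prec j$ lie in one block of the coarsening, and in the orthogonal case our normalization allows us to take $j\ne-i$. The corresponding root subgroup moves $W$ and fixes its image in $X'$, so the endomorphism is not injective.

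If $I$ is not compressible, it is not exceptional by Lemma \ref{stable}. For surjective $f$, Lemmas \ref{comb}\,a) and \ref{finish} show that $f(x)$ determines every $W_e(x)$. So $f$ is bijective, and it is an automorphism by Lemma \ref{baire}.

b) By Lemma \ref{baire}, every curve in $X$ is the image of a curve. Hence $f_*$ is a bijection of $H_2(X,\Q)$ which maps the cone of effective curves onto itself. So $f^*$ permutes the extremal rays of the dual cone of dominant rational weights. These rays are spanned by the classes $\OO_e(1)$: any other dominant weight splits by truncation at one of its values, or is a combination of two spinor classes. Therefore $\Sigma(c)=\{\theta(c)\}$ for a permutation $\theta$ of the nodes. It takes thick nodes to thick nodes by Proposition \ref{local}. As there are at most two thin nodes, it permutes the thick ones. Lemmas \ref{finish} and \ref{baire} apply as in a).

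c) Here $I$ is not exceptional. By Lemmas \ref{comb}\,b) and \ref{finish}, we have $f(x)=f(x')$ if and only if $W_{\theta(c)}(x)=W_{\theta(c)}(x')$ for all nodes $c$. Let $X\to X'$ be the projection which retains exactly these subspaces. Then $f$ factors through a bijective morphism $X'\to X$, which is an isomorphism by Lemma \ref{baire}.
\end{proof}

\section*{Appendix: finite covers of flag varieties}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The first lemma is a connectedness statement of Bertini type, of the kind used in \cite{PS}. We include a proof of the form that we need.

\begin{lemma}\label{connected}
Let $Y$ be a flag variety of a simple group $G$, and let $C\subset Y$ be an irreducible closed curve such that the stabilizers of its points generate $G$. If $Z$ is irreducible and $\pi\colon Z\to Y$ is finite and surjective, then $\pi^{-1}(C)$ is connected.
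\end{lemma}

\begin{proof}
We may assume that $G$ is simply connected and $Z$ is normal. Let $\nu\colon\widetilde C\to C$ be the normalization, and put
\[
\Gamma=\{(g,t,z)\in G\times\widetilde C\times Z:\pi(z)=g\nu(t)\}.
\]
This is a locally trivial bundle over $\widetilde C\times Z$ whose fiber is a parabolic subgroup, so it is normal and irreducible. Let $\Gamma\to G'\to G$ be the Stein factorization. Let $\Delta\subsetneq Y$ be a closed subset outside which $\pi$ is \'etale.

Suppose that $gC\not\subset\Delta$. The map $\pi$ is open in the classical topology, so each connected component of the fiber $\Gamma_g$ maps onto $\widetilde C$. Each component therefore contains a point at which $\Gamma\to G$ is a submersion. Hence $G'\to G$ has a local analytic section through each point over $g$. As $G'$ is normal, $G'\to G$ is \'etale over $g$.

If $G'\to G$ were ramified, then by purity its branch locus would contain an irreducible divisor $D$, and $DC\subset\Delta$. For $y\in C$ with stabilizer $G_y$, the irreducible set $DG_y$ lies in the proper closed set $\{g:gy\in\Delta\}$. So $DG_y=D$. This is impossible, since the groups $G_y$ generate $G$. Thus $G'\to G$ is \'etale, and hence an isomorphism. All fibers of $\Gamma\to G$ are connected, and $\pi^{-1}(C)$ is the image of the fiber over $1$.
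\end{proof}

The second lemma follows the idea of Hwang and Mok \cite{HM2} that deformations of a surjection descend to its target. In our situation the deformations may leave the target.

\begin{lemma}\label{section}
Let $c$ be a thick node, let $K$ be large for $c$, and let $h\colon P\to\Gr_{c,M}$ be a finite morphism from a flag variety. If $Z\subset P$ is closed and irreducible and $h(Z)=Y:=\Gr_{c,K}$, then $Z\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Regard $\Gr_{c,M}$ as a subvariety of an ordinary grassmannian $\mathbf G$ of subspaces of $V_M$. Let $\mathcal T=\mathcal Hom(S,V_M/S)$ be the restriction to $Y$ of the tangent bundle of $\mathbf G$. Let $\pi\colon\widetilde Z\to Y$ be the map from the normalization of $Z$.

We first show that every section $s$ of $\pi^*\mathcal T$ comes from $Y$. It suffices to show that $s$ is constant on the fibers of $\pi$, since it is then the pullback of its normalized trace. By homogeneity, consider the fiber over $y=V_c$. For $i\in c$ and $j\notin c$ there is a curve $C\subset Y$ through $y$ along which $e_i\in S\subset\ker e_j^*$:
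\begin{itemize}
\item In the ordinary case, replace $e_p$ by $e_p+te_q$, where $p\in c\cap K$, $q\in K\sm c$, $p\ne i$ and $q\ne j$.
\item In the isotropic cases with $c$ finite, do the same with $q\notin-c$ and $q\ne-q$.
\item In the isotropic cases with $c$ infinite, choose distinct $p,r\in c\cap K$ outside $\{\pm i,\pm j\}$. Use the root subgroup which adds multiples of $e_{-r},e_{-p}$ to $e_p,e_r$.
\end{itemize}
The expression $e_j^*(s(e_i))$ is a regular function on $\pi^{-1}(C)$. The stabilizers of points of $Y$ are maximal parabolic subgroups, so Lemma \ref{connected} applies, and this function is constant. Thus $s$ is constant on $\pi^{-1}(y)$.

Let $G$ be a semisimple group acting transitively on $P$, and let $\xi\in\mathrm{Lie}\,G$. Consider the maps $u_t\colon\widetilde Z\to\mathbf G$ induced by $h\circ\exp(t\xi)$. We claim that for each $n$ there is a deformation $v_t$ of the inclusion $Y\subset\mathbf G$ over $\C[t]/(t^n)$ such that $u_t\equiv v_t\circ\pi\pmod{t^n}$. Given $v_t$, the obstruction to extending it by one order lies in $H^1(Y,\mathcal T)$. Its pullback to $\widetilde Z$ vanishes, because $u_t$ extends $v_t\circ\pi$. Pullback is injective because of the trace map, so an extension exists. After composition with $\pi$ it differs from $u_t$ by a section of $\pi^*\mathcal T$. This section comes from $Y$, so the extension can be corrected. The claim follows by induction.

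Now let $z,z'\in Z$ satisfy $h(z)=h(z')$. By the claim, $h(gz)=h(gz')$ for all $g=\exp(t\xi)$, and hence for all $g\in G$. Write $z'=g_0z$. The map $g\mapsto h(gz)$ is invariant under right multiplication by $G_z$ and by $g_0$. If $z'\ne z$, these generate a parabolic subgroup larger than $G_z$, and $h$ contracts its orbit through $z$. This contradicts the finiteness of $h$. So $Z\to Y$ is bijective, and it is an isomorphism because $Y$ is normal.
\end{proof}

\end{document}
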